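\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cO{\mathcal{O}}
\newcommand\bS{\mathbf{S}}
\newcommand\bfu{\mathbf{u}}
\newcommand\bfv{\mathbf{v}}
\newcommand\fro{\mathfrak{o}}
\newcommand\rD{\mathrm{D}}
\newcommand\rH{\mathrm{H}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
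\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\subjclass[2020]{14C25, 14F08, 14J42, 14J50}

\begin{document}

\title[Zero cycles on symplectic fixed loci]{Zero cycles on symplectic fixed loci in hyper-K\"ahler varieties of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite $2$-group act symplectically on a projective hyper-K\"ahler variety $X$ of $K3^{[n]}$-type. We show that the inclusion of each component of the fixed locus preserves:
\begin{itemize}
\item the canonical zero cycle,
\item Voisin's filtration on $\operatorname{CH}_0$.
\end{itemize}
In particular, every isolated fixed point of a symplectic involution represents the canonical zero cycle of $X$, for all $n$ and all polarization types. The proof maps a blow-up of $X$ to a moduli space of twisted complexes on a fixed K3 surface, and uses a relation satisfied by isotropic divisor classes on that space.
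\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fixed points and the canonical zero cycle}
Let $X$ be a projective hyper-K\"ahler variety of $K3^{[n]}$-type. We allow K3 surfaces ($n=1$) and points ($n=0$). If $n\le1$, or if the Picard number $\rho(X)$ is at least $5$, then all products of $2n$ divisors are proportional in $\CH_0(X)$, by Beauville--Voisin \cite{BV04} and Rie\ss{} \cite{Rie16}. The \emph{canonical zero cycle} of $X$ is then
\[
\fro_X=h^{2n}/\deg(h^{2n})\in\CH_0(X),\qquad h \text{ ample}.
\]
Suppose that a finite group $G$ acts symplectically on $X$. The components of the fixed locus $X^G$ are again symplectic, and one asks whether their canonical zero cycles agree with that of $X$. This is what Beauville's splitting principle \cite{Bea07} suggests for the orbifold $[X/G]$. For example, the class of an isolated fixed point of an involution is the square of the generator of its twisted sector in the orbifold Chow ring.

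On a K3 surface, a fixed point gives a rational curve on the minimal resolution of $X/G$, and this settles the question (cf.~\cite{Huy14}). The case of Hilbert schemes with an action induced from the surface follows. For $n\ge2$, however, an isolated fixed point of an involution gives a terminal singularity, and a general projective deformation of an induced action is not induced. The results on Bloch's conjecture in \cite{Voi12,Huy12,Fu15,LYZ23} do not locate the fixed points either, as they say that \emph{every} zero cycle is invariant. Our main result answers the question for all $2$-groups.

\begin{theorem}\label{main1}
Let $X$ be a projective hyper-K\"ahler variety of $K3^{[n]}$-type and let $G$ be a nontrivial finite $2$-group of symplectic automorphisms of $X$. For every connected component $i\colon F\hookrightarrow X$ of $X^G$, we have
\[
i_*\fro_F=\fro_X\in\CH_0(X).
\]
\end{theorem}

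Here $F$ is of $K3^{[m]}$-type by Kamenova--Mongardi--Oblomkov \cite{KMO22}, and both canonical cycles are defined (see \S\ref{ssec:inv}). We do not treat automorphisms of odd order; the obstacle is explained in \S\ref{ssec:remarks}.

Write $O_x\subset X$ for the set of points rationally equivalent to $x$.

\begin{corollary}\label{cor:isolated}
All isolated points of $X^G$ are rationally equivalent. If $x$ is one of them, then every product of $2n$ divisors on $X$ is a multiple of $[x]$, and $\dim O_x=n$.
\end{corollary}

This applies, for instance, to the $28$ isolated fixed points of any symplectic involution of a projective fourfold of $K3^{[2]}$-type \cite{Mon12}.

\subsection{Voisin's filtration on fixed loci}
Voisin \cite{Voi16} filters the zero cycles on $X$ by the subspaces
\[
\bS_k\CH_0(X)=\big\langle\, [x]\ \big|\ \dim O_x\ge n-k\,\big\rangle .
\]
The orbit of a point of $F$ has dimension at most $m$ inside $F$, so the definition gives no direct comparison between $\bS_k\CH_0(F)$ and $\bS_k\CH_0(X)$. Theorem \ref{main1} provides one.

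\begin{theorem}\label{main2}
In the situation of Theorem \ref{main1}, we have
\[
i_*\,\bS_k\CH_0(F)\subset\bS_k\CH_0(X)\quad\text{for all }k\ge0.
\]
If $\dim F=2m$, then $m$ is the smallest $k\geq 0$ such that $i_*\CH_0(F)\subset \bS_k\CH_0(X)$.
\end{theorem}

The essential case is that of an involution. We write $X$ as a moduli space of objects on a twisted K3 surface. Following Beckmann--Oberdieck \cite{BO22}, the equivariant objects form the derived category of a second twisted K3 surface, and the fixed components are moduli spaces on it. Each of the two categories has its own Beauville--Voisin normalization of $c_2$. This comes from the work of O'Grady \cite{OG13} and Shen--Yin--Zhao \cite{SYZ20}, extended to twisted surfaces by Chen--Li--Zhang--Zhang \cite{CLZZ}.

The functors between the two categories are not equivalences, so it remains to compare the normalizations. To do so, we construct a morphism from the blow-up of $X$ along its fixed locus to a moduli space of dimension $4n-2$ on the second surface. The exceptional divisors have exactly half of this dimension. We then apply a relation for cycles of middle dimension (Proposition \ref{prop:isotropic}).

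\subsection{Organization of the paper}
Section \ref{sec:pre} collects the results we need on moduli spaces, zero cycles and involutions. In Section \ref{sec:iso} we prove the relation for isotropic classes. Section \ref{sec:equi} describes the equivariant category and constructs the morphism from the blow-up. The main theorems are proved in Section \ref{sec:proof}.

\subsection*{Convention}
We work over $\CC$. Chow groups and Grothendieck groups have rational coefficients. By Roitman's theorem this does not affect rational equivalence of points on hyper-K\"ahler varieties.

\section{Preliminary}\label{sec:pre}

\subsection{Bridgeland moduli spaces}
Let $(S,\alpha)$ be a twisted projective K3 surface. Denote by $\widetilde{\rH}$ its Mukai lattice, by $\Lambda\subset\widetilde{\rH}$ the algebraic part, and by $\Stab^\dagger(S,\alpha)$ the distinguished component of the space of stability conditions. We write central charges as $\langle\Omega,-\rangle$ with $\Omega\in\Lambda_\CC$. Consider the set of $\Omega$ whose real and imaginary parts span a positive plane orthogonal to no $(-2)$-class, and let $\mathcal P_0^+$ be its distinguished component. We use three standard facts; see \cite[Theorem 1.1 and \S\S10--11]{Bri08}, \cite[\S3.1]{HMS08} and \cite[\S2]{BM14b}.
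\begin{enumerate}
\item[(S1)] The map $\Stab^\dagger(S,\alpha)\to\mathcal P_0^+$ is a covering. The autoequivalences that preserve $\Stab^\dagger$ and act trivially on $\widetilde{\rH}$ act simply transitively on its fibers.
\item[(S2)] A numerical stability condition lies in $\Stab^\dagger$ if $\Omega$ spans a positive plane and all skyscraper sheaves are stable of the same phase.
\item[(S3)] An orientation preserving Hodge isometry of twisted Mukai lattices is induced by an equivalence respecting $\Stab^\dagger$. The derived dual also respects $\Stab^\dagger$.
\end{enumerate}
For a primitive $\bfv\in\Lambda$, we call $\sigma$ \emph{$\bfv$-generic} if all $\sigma$-semistable objects of class $\bfv$ are stable.

\begin{theorem}[\cite{Yos06,BM14a}, {\cite[Theorems 1.1, 1.2 and 12.1]{BM14b}}]\label{thm:BM}
Let $\bfv$ be primitive with $\bfv^2=2n-2\ge-2$, and let $\sigma\in\Stab^\dagger(S,\alpha)$ be $\bfv$-generic. Then $M=M_\sigma(\bfv)$ is a nonempty connected projective variety of $K3^{[n]}$-type. For $n\ge2$, the following hold.
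\begin{enumerate}[(i)]
\item The determinant of cohomology of a twisted universal family gives a Hodge isometry $\theta_\bfv\colon\bfv^\perp\to\rH^2(M,\ZZ)$. With a fixed choice of sign, $\theta_\bfv(\operatorname{Im}\Omega)$ is ample whenever $\langle\Omega,\bfv\rangle=-1$.
\item No ample class is orthogonal to a nonzero $a\in\Lambda$ with $a^2\ge-2$ and $0\le\langle a,\bfv\rangle\le\bfv^2/2$.
\item For any other $\bfv$-generic $\tau\in\Stab^\dagger$, there is a birational map $M\dashrightarrow M_\tau(\bfv)$ induced on an open set by an equivalence or an anti-equivalence. It acts on $\bfv^\perp$ through the group $W_{\rm Exc}$ generated by reflections in prime exceptional divisors.
\end{enumerate}
\end{theorem}

A \emph{moduli space} will always mean such an $M_\sigma(\bfv)$. Every projective variety of $K3^{[n]}$-type with $\rho\ge4$ is one, by \cite[Proposition 4.1]{Huy17} and \cite[Theorem 1.2]{BM14b}.

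\subsection{Zero cycles on moduli spaces}
The twisted Chern character identifies $K_0(S,\alpha)$ with $\CH^*(S)$. Let $\fro_\alpha\in\CH_0(S)$ be the twisted Beauville--Voisin class of \cite{CLZZ}, and put
\[
z(E)=c_2(E)-\rank(E)\,\fro_\alpha\ \in\ \CH_0(S)/\QQ\fro_S .
\]
Since products of divisors on $S$ are multiples of $\fro_S$, the map $z$ is additive. An element of $K_0(S,\alpha)$ is determined by its Mukai vector and its image under $z$. For a moduli space $M$, a quasi-universal family induces a linear map
\[
z\colon\CH_0(M)\to\CH_0(S)/\QQ\fro_S,\qquad [E]\mapsto z(E).
\]

\begin{theorem}\label{thm:zero}
Let $M$ be a moduli space of dimension $2n$ and let $E,E'\in M$.
\begin{enumerate}[(i)]
\item {\rm(\cite{MZ20})} We have $[E]=[E']$ in $\CH_0(M)$ if and only if $z(E)=z(E')$.
\item {\rm(\cite[Theorems 1.1 and 1.4]{CLZZ})} We have $z(E)=0$ if and only if $\dim O_E=n$. In particular $z(E)=0$ if $n=0$.
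\item {\rm(\cite[Corollaries 1.5 and 1.7]{CLZZ})} The space $\bS_0\CH_0(M)$ is nonzero, and it is preserved by birational maps between moduli spaces.
\end{enumerate}
\end{theorem}

\begin{theorem}[Rie\ss{} \cite{Rie14,Rie16}]\label{thm:Riess}
Let $M$ be projective of $K3^{[n]}$-type.
\begin{enumerate}[(i)]
\item The action on $\NS(M)$ of a birational map to another hyper-K\"ahler variety, or of the reflection in a prime exceptional divisor, extends to an isomorphism of graded Chow rings. This isomorphism is induced by a specialization of the graph of an isomorphism.
\item If $\rho(M)\ge5$, then the subring of $\CH^*(M)$ generated by divisors injects into cohomology.
\end{enumerate}
\end{theorem}

A cycle as in (i) is the sum of the graph of a birational map and of components that dominate neither factor. On $\CH_0$ it therefore acts as a birational map does.

\subsection{Symplectic involutions}\label{ssec:inv}

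\begin{proposition}\label{prop:KMO}
Let $\iota$ be a symplectic involution of a projective variety $X$ of $K3^{[n]}$-type, $n\ge2$.
\begin{enumerate}[(i)]
\item The anti-invariant lattice in $\rH^2(X,\ZZ)$ is $E_8(-2)$, and $\iota$ acts trivially on the discriminant group.
\item Each component of $X^\iota$ is of $K3^{[m]}$-type with $2m\le n$.
\item Some component of $X^\iota$ is a K3 surface.
\end{enumerate}
\end{proposition}

\begin{proof}
It is shown in \cite{KMO22} that $(X,\iota)$ is a deformation of $(S_0^{[n]},\iota_0^{[n]})$ for a Nikulin involution $\iota_0$, and that (i) and (ii) hold. It suffices to check (iii) on this model.

Write $n-2=\sum_{r=1}^3k_r(k_r+1)/2$, choose three fixed points $p_r\in S_0$, and let $Z\subset S_0$ be defined by $\prod\mathfrak m_{p_r}^{k_r}$. The space $\Hom(\mathfrak m^k,\cO/\mathfrak m^k)$ is concentrated in degree $-1$, so the involution acts by $-1$ on the tangent space at $Z$. The component through the subschemes $Z\cup\{s,\iota_0s\}$ is thus a symplectic surface birational to $S_0/\iota_0$.
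\end{proof}

By (i), the transcendental lattice $T(X)$ has rank at most $14$. If $F\subset X^\iota$ is a component of positive dimension, restriction is nonzero on $\rH^{2,0}$ and identifies $T(X)_\QQ$ with $T(F)_\QQ$. Hence $\rho(X)\ge9$ and $\rho(F)\ge8$, so $\fro_X$ and $\fro_F$ are defined. The same holds for $2$-groups, by the induction in \S\ref{ssec:main1}.

\section{Isotropic classes on Bridgeland moduli spaces}\label{sec:iso}

In this section all moduli spaces have dimension at least $4$.

\subsection{Birational invariance}

\begin{lemma}\label{lem:bir}
Let $\phi\colon M\dashrightarrow M'$ be a birational map between moduli spaces, possibly on different twisted K3 surfaces. For $\gamma\in\CH_0(M)$, we have $z(\gamma)=0$ if and only if $z(\phi_*\gamma)=0$.
\end{lemma}

\begin{proof}
We first recall why $\phi$ is induced by an equivalence or an anti-equivalence. By \cite[\S9]{Mar11}, one of $\pm\phi_*$ extends to a Hodge isometry of Mukai lattices sending $\bfv$ to $\bfv'$. Using (S3) and Theorem \ref{thm:BM}(iii), we obtain a birational map $\phi'\colon M\dashrightarrow M'$ that is induced by an (anti-)equivalence and satisfies $\phi'_*=r\circ\phi_*$ on $\rH^2$ with $r\in W_{\rm Exc}$. Both maps respect movable cones, so $r=1$. Birational automorphisms act faithfully on $\rH^2$ in $K3^{[n]}$-type, so $\phi'=\phi$.

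If $\gamma$ has degree zero, we move it into the open set where $\phi$ is given by the functor, and write $\gamma=\sum n_r[E_r]$. The condition $z(\gamma)=0$ says that $\sum n_r[E_r]$ vanishes in $K_0$, and the functor preserves this. Finally, by Theorem \ref{thm:zero}, $\bS_0\CH_0$ is spanned by a class of degree one which is killed by $z$ and preserved by $\phi$.
\end{proof}

\subsection{A relation in middle dimension}

\begin{proposition}\label{prop:isotropic}
Let $M$ be a moduli space of dimension $2n\geq 4$ with $\rho(M)\ge5$. For every isotropic class $f\in\NS(M)_\CC$ and every $\xi\in\CH_n(M)_\CC$, we have
\[
z(f^n\cdot\xi)=0.
\]
\end{proposition}

\begin{proof}
The expression is polynomial in $f$. By Meyer's theorem the isotropic cone has a nonzero rational point, so its rational points are Zariski dense. We may therefore assume $f=\theta_\bfv(e)$ with $e\in\Lambda$ primitive and isotropic.

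\smallskip\noindent\underline{Step 1} (Reduction to torsion sheaves).
A moduli space of class $e$ is a K3 surface $S'$. Its universal family gives an equivalence with some $\rD^b(S',\alpha')$ that respects $\Stab^\dagger$ and sends $e$ to the class of a point. It sends $\bfv$ to a vector $(0,L,s)$ with $L^2=2n-2$. After a shift, spherical twists along $(-2)$-curves and tensoring by a line bundle, we may assume that $L$ is nef and that a generic polarization $H$ exists. These operations preserve $\pm e$.

The Gieseker moduli space $M'=M_H(0,L,s)$ has the support morphism
\[
\pi\colon M'\to|L|=\PP^n,
\]
and $\pm e$ corresponds to $\pi^*\cO(1)$. By Theorem \ref{thm:BM}(iii), an element of $W_{\rm Exc}$ followed by a birational map $M\dashrightarrow M'$ sends $f$ to $\pm\pi^*\cO(1)$. By Theorem \ref{thm:Riess}(i) and Lemma \ref{lem:bir}, we are reduced to the case $M=M'$, $S=S'$ and $f=\pi^*\cO(1)$.

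\smallskip\noindent\underline{Step 2} (The support morphism).
This is the usual Franchetta argument for a linear system. Let $\cE$ be a quasi-universal sheaf on $M\times S$ and set
\[
\Gamma=(\pi\times\id)_*\big(\ch_2(\cE)\cdot(\xi\times S)\big)\in\CH^2(\PP^n\times S).
\]
By the projection formula, $z(f^n\cdot\xi)$ is a multiple of $\Gamma|_{\{b\}\times S}$ modulo $\fro_S$, for $b\in\PP^n$. The class $\Gamma$ vanishes on the complement of the universal curve in $\PP^n\times S$. It is thus a sum of push-forwards of divisor classes on the components of that curve.

By \cite{SD74}, the fixed components of $|L|$ are smooth rational curves $R$, and the moving part has no base points. A divisor on $\PP^n\times R$ contributes a zero cycle on $R$. The remaining component is a $\PP^{n-1}$-bundle over $S$, whose divisor classes are restricted from $\PP^n\times S$. These contribute products of two divisors on $S$. Both kinds of contribution lie in $\QQ\fro_S$ by \cite{BV04}.
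\end{proof}

The following consequence is close to the results of Lin \cite{Lin20}, whose construction we use.

\begin{corollary}\label{cor:canonical}
Let $M$ be a moduli space with $\rho(M)\ge5$. Then $\fro_M$ is the class of a point, and a point $E\in M$ has class $\fro_M$ if and only if $z(E)=0$. The same holds for moduli spaces of dimension $0$ or $2$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:zero}, we have to show that $\fro_M$ spans $\bS_0\CH_0(M)$. In dimension $0$ this is clear, and in dimension $2$ we use a rational curve.

In general the statement is birationally invariant, so we may assume that $M$ has a Lagrangian fibration $\pi$ as above. A general fiber $A$ is an abelian variety. For $h$ ample, $h|_A$ is symmetric with respect to some origin $a\in A$, so $(h|_A)^n$ is a multiple of $[a]$ by \cite{Bea86}. Hence $f^nh^n$ is a positive multiple of $[a]$. Now $[a]=\fro_M$ by Theorem \ref{thm:Riess}(ii), and $z(a)=0$ by Proposition \ref{prop:isotropic}.
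\end{proof}

\section{Equivariant category of a symplectic involution}\label{sec:equi}

Throughout this section, $\iota$ is a symplectic involution of a projective variety $X$ of $K3^{[n]}$-type with $n\ge2$. We write $X$ as a moduli space of class $\bfv$ in $\cD=\rD^b(S,\alpha)$, identify $\rH^2(X,\ZZ)$ with $\bfv^\perp$, and fix an invariant ample class $h$.

For $\alpha=1$, the results of \S\ref{ssec:lift} and \S\ref{ssec:cat} are due to Huybrechts \cite{Huy16} and Beckmann--Oberdieck \cite{BO22}. We need them for arbitrary $\alpha$, so we repeat the arguments.

\subsection{Lifting the involution}\label{ssec:lift}

\begin{lemma}\label{lem:lift}
There are a $\bfv$-generic $\sigma\in\Stab^\dagger(S,\alpha)$ and an autoequivalence $g$ of $\cD$ such that $g\sigma=\sigma$, $g^2\cong\id$, $X\cong M_\sigma(\bfv)$ and $\iota(E)=gE$.
\end{lemma}

\begin{proof}
Put $\Omega=-\bfv/\bfv^2+\sqrt{-1}\,h$. It lies in $\mathcal P_0^+$ by Theorem \ref{thm:BM}(i) and (ii). Choose $\sigma$ over it. The stable factors of a strictly semistable object of class $\bfv$ have classes $a_r$ with
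\[
a_r^2\ge-2,\qquad \langle a_r,h\rangle=0,\qquad \langle a_r,\bfv\rangle>0,\qquad \textstyle\sum a_r=\bfv.
\]
One of them has $\langle a_r,\bfv\rangle\le\bfv^2/2$, which contradicts Theorem \ref{thm:BM}(ii). So $\sigma$ is $\bfv$-generic.

The class $h$ is ample on both $X$ and $M_\sigma(\bfv)$. The birational map of Theorem \ref{thm:BM}(iii) therefore acts trivially on $\bfv^\perp$, and it is an isomorphism.

By Proposition \ref{prop:KMO}(i), $\iota$ extends to an orientation preserving Hodge isometry of $\widetilde{\rH}$ fixing $\bfv$, hence $\Omega$. By (S3) and (S1), this isometry lifts to an autoequivalence $g$ fixing $\sigma$, and $g^2\cong\id$. The automorphism of $X$ induced by $g$ acts on $\rH^2$ as $\iota$ does, so it equals $\iota$.
\end{proof}

\subsection{The second twisted K3 surface}\label{ssec:cat}
Since $g$ fixes a simple object, the obstruction in $\rH^3(\ZZ/2,\CC^\times)$ vanishes, and $g$ defines an action of $\ZZ/2$ on the enhanced category $\cD$ (see \cite{BP23,BO23}). Let $\cC$ be the triangulated category of equivariant objects. Let $\chi$ be the autoequivalence of $\cC$ that changes the sign of the linearization. The forgetful functor $P\colon\cC\to\cD$ and the induction functor $Q\colon\cD\to\cC$ are adjoint on both sides, and
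\[
PQ=\id\oplus g,\qquad QP=\id\oplus\chi,\qquad \Hom_\cC(A,B)=\Hom_\cD(PA,PB)^{\ZZ/2}.
\]
As $g$ is symplectic, it preserves the Serre pairing, so $\cC$ has Serre functor $[2]$.

Let $\cE$ be a twisted universal family on $X\times S$, with fibers $E_x$. Over a component $F\subset X^\iota$, the families $g\cE$ and $\cE$ differ by a $2$-torsion line bundle. This bundle is trivial because $F$ is simply connected. So $\cE|_{F\times S}$ has two linearizations, exchanged by $\chi$. For $x\in F$, the invariant and anti-invariant parts of $\Ext^1(E_x,E_x)=T_xX$ are the tangent and normal spaces of $F$.

Fix a K3 component $\Sigma\subset X^\iota$ and a linearization over it. For a suitable Brauer class $\beta$ on $\Sigma$, it defines a functor $\Phi\colon\rD^b(\Sigma,\beta)\to\cC$.

\begin{proposition}\label{prop:cat}
The functor $\Phi$ is an equivalence. Under it, $\sigma$ induces a stability condition $\sigma'\in\Stab^\dagger(\Sigma,\beta)$ for which $A\in\cC$ is semistable if and only if $PA$ is.
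\end{proposition}

\begin{proof}
The functor $\Phi$ has both adjoints, obtained by taking invariants in the adjoints of $P\Phi$. Put $A_y=\Phi(\cO_y)$. The map $\Ext^*(\cO_y,\cO_y)\to\Ext^*(A_y,A_y)$ is bijective. In degree $1$ it is the Kodaira--Spencer isomorphism, and in degree $2$ it is nonzero since $\Sigma$ is symplectic.

In particular the Euler pairing of $A_y$ and $A_{y'}$ is zero. For $y\ne y'$, stability and Serre duality leave only $\Ext^1(A_y,A_{y'})$, which must then vanish. Hence $\Phi$ is fully faithful by \cite[Theorem 2.3]{Bri99}.

Since the Serre functor is $[2]$, we get an orthogonal decomposition $\cC=\cC_1\oplus\cC_2$, where $\cC_1$ is the image of $\Phi$. The object $\chi A_y$ is indecomposable, and $\Ext^1(A_y,\chi A_y)$ is the normal space of $\Sigma$, which is nonzero. Thus $\chi A_y\in\cC_1$, and $\chi$ preserves $\cC_2$. It follows that $P\cC_1$ and $P\cC_2$ are orthogonal. They generate $\cD$ up to summands and $\cD$ is indecomposable, so $\cC_2=0$.

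The induced stability condition is that of \cite{MMS09}. Its central charge is given by $Q\Omega$, which spans a positive plane because $Q$ doubles the pairing on invariant classes. The objects $A_y$ are stable of one phase, since the $PA_y=E_y$ are. Now apply (S2).
\end{proof}

We identify $\cC$ with $\rD^b(\Sigma,\beta)$, so that $P$ and $Q$ are Fourier--Mukai functors. Write $\Lambda'$ for its algebraic Mukai lattice and $z'$ for its map $z$. Since $T(\Sigma)_\QQ\cong T(X)_\QQ$, we have $\rank\Lambda'=\rank\Lambda\ge10$. The image of $P\colon\Lambda'_\QQ\to\Lambda_\QQ$ is the invariant part, which has codimension $8$. Therefore
\[
\Lambda^-:=\ker(P\colon\Lambda'\to\Lambda)
\]
has rank $8$. It is orthogonal to $Q\Lambda$, and hence negative definite.

\begin{lemma}\label{lem:comp}
\begin{enumerate}[(i)]
\item Let $F\subset X^\iota$ be a component and let $\bfu_F\in\Lambda'$ be the class of either linearization of $E_x$, $x\in F$. Then $\bfu_F$ is primitive, $\sigma'$ is $\bfu_F$-generic, and $P$ induces an isomorphism $M_{\sigma'}(\bfu_F)\cong F$.
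\item The vector $\bfu=Q\bfv$ is primitive, and $\bfu^2=4n-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in\Lambda'$ satisfy $Pa=\bfv$, so that $a$ is primitive. If $A$ is $\sigma'$-semistable of class $a$, then $PA$ is semistable of class $\bfv$, hence stable. So $A$ is stable and $PA$ is a point of $X^\iota$. The tangent space of $X^\iota$ there is $\Ext^1(A,A)$, which has dimension $a^2+2$.

For $a=\bfu_F$, this shows that $M_{\sigma'}(\bfu_F)\to F$ is \'etale. It is an isomorphism since $F$ is simply connected.

For (ii), we have $P\bfu=2\bfv$ and $\bfu^2=2\bfv^2$. If $\bfu$ is not primitive, then $\bfu=2a$ with $Pa=\bfv$ and $a^2=n-1$. Semistable objects of class $a$ exist for generic stability conditions, hence for $\sigma'$, as semistability is a closed condition. This gives a fixed component of dimension $n+1$, contrary to Proposition \ref{prop:KMO}(ii).
\end{proof}

\subsection{A morphism from the blow-up}
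Choose a $\bfu$-generic stability condition $\tau$ sufficiently close to $\sigma'$, and put
\[
N=M_\tau(\bfu),\qquad \dim N=2(2n-1),\qquad \rho(N)\ge9.
\]
For each component $F\subset X^\iota$, the two linearizations of $\cE|_{F\times S}$ have $\tau$-stable fibers. Their phases differ because $\tau$ is $\bfu$-generic. Denote by $\cE_F^-$ the one of smaller phase and by $\cE_F^+$ the other. Their classes satisfy $\bfu_F^-+\bfu_F^+=\bfu$.

Let $b\colon\widetilde X\to X$ be the blow-up along $X^\iota$. Its exceptional divisors $Y_F$ are pairwise disjoint.

\begin{proposition}\label{prop:morphism}
There is a morphism $j\colon\widetilde X\to N$ with the following properties.
\begin{enumerate}[(i)]
\item For $\tilde x\in\widetilde X$, the objects $j(\tilde x)$ and $QE_{b(\tilde x)}$ have the same class in $K_0(\cC)$.
\item For a fixed sign $\epsilon$ and all $a\in\bfu^\perp\cap\Lambda'$,
\begin{equation}\label{eq:pullback}
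j^*\theta_\bfu(a)=b^*\theta_\bfv(Pa)+\epsilon\sum_F\langle a,\bfu_F^-\rangle\,Y_F .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\notin X^\iota$, the object $QE_x$ is $\sigma'$-stable. Indeed, $E_x\not\cong gE_x$, so $E_x\oplus gE_x$ has no nonzero proper invariant subobject of the same phase. Hence $QE_x$ is $\tau$-stable.

Over $F$, the family $Q\cE$ splits as $\cE_F^-\oplus\cE_F^+$. Pull it back to $\widetilde X$ and define the elementary modification $\cB$ by the triangle
\[
\cB\longrightarrow b^*Q\cE\longrightarrow\bigoplus_F\cE_F^-|_{Y_F}.
\]
Away from the exceptional divisors nothing has changed. Consider the point of $Y_F$ given by $x\in F$ and a nonzero normal vector $\nu\in\Ext^1(E_x,E_x)$. The fiber $B$ of $\cB$ there is an extension
\[
E_x^-\longrightarrow B\longrightarrow E_x^+ .
\]
As for any elementary modification, its class is the component in $\Ext^1(E_x^+,E_x^-)$ of the Kodaira--Spencer class $Q\nu$.

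Since $\nu$ is anti-invariant, $PQ\nu$ is the diagonal matrix with entries $\nu,-\nu$ on $E_x\oplus gE_x\cong E_x^{\oplus2}$. The summands $PE_x^\pm$ are the diagonal and the antidiagonal of $E_x^{\oplus2}$. With respect to them, $PQ\nu$ has both off-diagonal entries equal to $\nu$. So the extension does not split.

Thus $E_x^-$ is the only nonzero proper subobject of $B$ with the same $\sigma'$-phase. It has smaller $\tau$-phase, so $B$ is $\tau$-stable (cf.~\cite[Lemma 9.3]{BM14b}). The twisted family $\cB$ therefore defines the morphism $j$, and (i) holds.

For (ii), take the determinant of cohomology against $a$ in the defining triangle. By adjunction, the middle term gives $b^*\theta_\bfv(Pa)$. The summand indexed by $F$ gives the push-forward from $Y_F$ of a perfect complex of rank $-\langle a,\bfu_F^-\rangle$. Its first Chern class is this rank times $Y_F$.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proof}

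\subsection{Comparison of the two normalizations}
We keep the notation of Section \ref{sec:equi}. The key result is the following.

\begin{proposition}\label{prop:key}
If $x_0\in X$ has class $\fro_X$, then $z'(QE_{x_0})=0$.
\end{proposition}

\begin{proof}
Put $d=2n-1$, so that $\dim N=2d$ and $\dim Y_F=d$. Consider the linear map $\zeta=z'\circ j_*$ on $\CH_0(\widetilde X)_\CC$. By Proposition \ref{prop:morphism}(i), we have to show that $\zeta(b^*h^{d+1})=0$. For $a\in\Lambda^-_\CC$, set
\[
D_a=\epsilon\sum_F\langle a,\bfu_F^-\rangle\,Y_F .
\]
The vectors $a$ and $Qh$ lie in $\bfu^\perp$. Moreover $PQh=2h$ and $\langle Qh,\bfu_F^-\rangle=\langle h,\bfv\rangle=0$. Hence \eqref{eq:pullback} gives
\[
j^*\theta_\bfu\big(\tfrac t2\,Qh+a\big)=t\,b^*h+D_a\qquad(t\in\CC).
\]
Apply Proposition \ref{prop:isotropic} on $N$ and use the projection formula. For every $\xi\in\CH_d(\widetilde X)$, we get
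\begin{equation}\label{eq:relation}
\zeta\big((t\,b^*h+D_a)^d\cdot\xi\big)=0\qquad\text{whenever }\ \big(\tfrac t2\,Qh+a\big)^2=0 .
\end{equation}

\begin{claim}\label{claim}
For every component $F$, every $a\in\Lambda^-_\CC$ and every $0\le k\le d$, we have
\[
\zeta\big(b^*h^{k}\cdot D_a^{d-k}\cdot Y_F\big)=0 .
\]
\end{claim}

Granting the claim, choose $a$ with $(\frac12Qh+a)^2=0$. This is possible because the form on $\Lambda^-_\CC$ is nonzero. Taking $t=1$ and $\xi=b^*h$ in \eqref{eq:relation} gives
\[
\zeta(b^*h^{d+1})=-\sum_{r=1}^{d}\binom dr\,\zeta\big(b^*h^{d+1-r}\cdot D_a^{\,r-1}\cdot D_a\big).
\]
Expand the last factor $D_a$ as a combination of the $Y_F$. Every term on the right then vanishes by Claim \ref{claim}.

\smallskip\noindent\emph{Proof of Claim \ref{claim}.}
The vectors of $\Lambda^-$ orthogonal to $\bfu_F^-$ form a negative definite lattice of rank at least $7$. Pick a nonzero $a_0$ in it. The divisor $D_{a_0}$ does not involve $Y_F$, and the exceptional divisors are disjoint. So $D_{a_0}$ restricts to zero on $Y_F$.

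For arbitrary $t$ and $a$, the quadratic equation $(\frac t2Qh+a+\lambda a_0)^2=0$ has a solution $\lambda\in\CC$, since $a_0^2\ne0$. By \eqref{eq:relation} with $\xi=Y_F$,
\[
\zeta\big((t\,b^*h+D_a)^d\cdot Y_F\big)=\zeta\big((t\,b^*h+D_{a+\lambda a_0})^d\cdot Y_F\big)=0 .
\]
The left side is a polynomial in $t$, so each of its coefficients vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{ssec:main1}

\subsubsection*{i). $G=\langle\iota\rangle$ and $n\ge2$}
By Corollary \ref{cor:canonical} and Lemma \ref{lem:comp}(i), we can choose points $x_0\in X$ and $y\in F$ with classes $\fro_X$ and $\fro_F$. Apply Corollary \ref{cor:canonical} to both descriptions $F\cong M_{\sigma'}(\bfu_F^\pm)$. This gives
\[
z'(QE_y)=z'(E_y^-)+z'(E_y^+)=0 .
\]
By Proposition \ref{prop:key}, we also have $z'(QE_{x_0})=0$. The two objects have the same Mukai vector, so they have the same class in $K_0(\cC)$. Applying $P$, we obtain
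\[
2\,z(E_y)=z(E_{x_0})+z(E_{\iota x_0}).
\]
Both $x_0$ and $\iota x_0$ have class $\fro_X$, so the right side is zero. Hence $z(E_y)=0$, and $[y]=\fro_X$ by Corollary \ref{cor:canonical}.

\subsubsection*{ii). $G=\langle\iota\rangle$ and $n=1$}
Let $X'$ be the K3 surface resolving $X/\iota$, so that $\CH_0(X)^\iota\cong\CH_0(X')$. A fixed point maps to the class of a point on a rational curve. The square of an invariant ample class maps to a multiple of a product of divisors. The two images are proportional by \cite{BV04}.

\subsubsection*{iii). The general case}
We argue by induction on $|G|$. Let $\iota\in G$ be a central involution, and let $F_1$ be the component of $X^\iota$ containing $F$. The group $G$ permutes the components of $X^\iota$ and fixes $F$, so it preserves $F_1$. It acts symplectically on $F_1$ through a smaller $2$-group, and $F$ is a component of $F_1^G$.

By Proposition \ref{prop:KMO}(ii), $F_1$ is of $K3^{[m]}$-type. Either $F=F_1$, or the induction hypothesis applies. In both cases $\fro_F$ maps to $\fro_{F_1}$, which maps to $\fro_X$ by i) or ii). \qed

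\medskip
Corollary \ref{cor:isolated} is the case $\dim F=0$. The equality $\dim O_x=n$ follows from Corollary \ref{cor:canonical} and Theorem \ref{thm:zero}(ii).

\subsection{Proof of Theorem \ref{main2}}
For $M=X$ or $M=F$, consider the reduced coproduct
\[
\bar\delta^k_M\colon\CH_0(M)\to\CH_0(M^{k+1}),\qquad [x]\mapsto([x]-\fro_M)^{\times(k+1)} .
\]
The kernels of these maps form Vial's co-radical filtration. On a moduli space this filtration equals Voisin's:
\[
\ker\bar\delta_M^k=\bS_k\CH_0(M).
\]
See \cite{Via22} for Hilbert schemes, and \cite{Maz26} or \cite[Theorem 1.4 and Proposition 6.2]{CLZZ} for the passage to twisted moduli spaces. Both $X$ and $F$ are moduli spaces. Theorem \ref{main1} gives
\[
\bar\delta_X^k\circ i_*=(i^{\times(k+1)})_*\circ\bar\delta_F^k,
\]
which proves the first assertion. Taking $k=m$, we get $i_*\CH_0(F)\subset\bS_m\CH_0(X)$.

Suppose that $m\ge1$ and that the image lies in $\bS_{m-1}\CH_0(X)$. Then the correspondence $x\mapsto([x]-\fro_X)^{\times m}$ from $F$ to $X^m$ vanishes on zero cycles. By the Mumford--Roitman theorem, it acts as zero on holomorphic forms. If $\omega$ is the symplectic form of $X$, it pulls $\omega^{\boxtimes m}$ back to $(\omega|_F)^m\neq0$. This is a contradiction. \qed

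\subsection{Further remarks}\label{ssec:remarks}
For an automorphism of order $r$, the induced vector $Q\bfv$ has square $r\bfv^2$, so the corresponding moduli space has half-dimension $r(n-1)+1$. The proof of Proposition \ref{prop:key} needs this number to be at most $2n-1$, which for $n\geq2$ forces $r=2$. This is why Theorem \ref{main1} is restricted to $2$-groups.

Theorem \ref{main2} says that a point of a fixed component of dimension $2m$ is a linear combination of points whose orbits have dimension at least $n-m$. For $m>0$, we do not know whether its own orbit in $X$ always has dimension at least $n-m$.

\end{document}
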